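\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\W}{\mathcal W}
\newcommand{\AW}{\mathcal{AW}}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\PiM}{\Pi^{\mathrm M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\MOT}{MOT}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

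\title{Martingale rearrangements of arbitrary one dimensional couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A martingale rearrangement of a coupling between two probability measures in the convex order is a closest martingale coupling with the same marginals, for the adapted Wasserstein distance of order one. On the real line, Wiesel and then Jourdain and Margheriti constructed one under a barycentre dispersion assumption. We prove that every coupling has a martingale rearrangement, and that one can be found without moving the first coordinate. We give a necessary and sufficient condition for the distance to equal Wiesel's lower bound, together with an explicit construction whenever this condition holds. Existence fails for every order greater than one, even under the barycentre dispersion assumption, and in every dimension greater than one. Finally, for each second marginal we determine, up to universal constants, the largest distance compatible with a given defect in the martingale property. It follows that one dimensional Martingale Optimal Transport problems with Lipschitz cost are $1/2$-H\"older continuous in their marginals as soon as a moment of order greater than one is finite. This exponent is optimal.
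\end{abstract}

\section{Introduction}

For $\rho\ge1$, let $\mathcal P_\rho(\R)$ be the set of probability measures on $\R$ whose moment of order $\rho$ is finite, and let $\mu,\nu\in\mathcal P_\rho(\R)$. We write $\bar\mu$ for the mean of $\mu$ and $\Pi(\mu,\nu)$ for the set of probability measures on $\R^2$ with marginals $\mu$ and $\nu$. Each $\pi\in\Pi(\mu,\nu)$ disintegrates as $\pi(dx,dy)=\mu(dx)\,\pi_x(dy)$, and we set
\[
b(x)=\int_\R y\,\pi_x(dy)\quad\text{and}\quad\eps_\pi=\int_\R|b(x)-x|\,\mu(dx).
\]
The couplings such that $\eps_\pi=0$ are the martingale couplings, and they form the set $\PiM(\mu,\nu)$. According to Strassen \cite{St65}, there is at least one exactly when $\mu$ is smaller than $\nu$ in the convex order, written $\mu\le_{cx}\nu$.

Let $\W_\rho$ denote the Wasserstein distance. The adapted Wasserstein distance between $\pi\in\Pi(\mu,\nu)$ and $\pi'\in\Pi(\mu',\nu')$ is given by
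\begin{equation}\label{defAW}
\AW_\rho^\rho(\pi,\pi')=\inf_{\chi\in\Pi(\mu,\mu')}\int\left(|x-x'|^\rho+\W_\rho^\rho(\pi_x,\pi'_{x'})\right)\chi(dx,dx').
\end{equation}
Suppose that $\mu\le_{cx}\nu$ and $\pi\in\Pi(\mu,\nu)$. A minimiser of $\AW_\rho(\pi,\cdot)$ over $\PiM(\mu,\nu)$ is called an $\AW_\rho$-minimal martingale rearrangement of $\pi$, or just a martingale rearrangement when $\rho=1$. We set
\[
\D(\pi)=\inf_{M\in\PiM(\mu,\nu)}\AW_1(\pi,M).
\]
Since $\PiM(\mu,\nu)$ is in general not compact for $\AW_\rho$, the usual argument for the existence of a minimiser does not apply.

Martingale rearrangements were introduced by Wiesel \cite{Wi23} as a tool for the Martingale Optimal Transport problem \cite{BeHePe13,GaHeTo14},
\[
\MOT(\mu,\nu)=\inf_{M\in\PiM(\mu,\nu)}\int c(x,y)\,M(dx,dy).
\]
Its value is continuous in the marginals on the real line \cite{BaPa22,Wi23}, see also \cite{BeJoMaPa22,JoPam23}, but not in higher dimension \cite{BrJu22}. Wiesel observed \cite[Lemma 2.1]{Wi23} that
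\begin{equation}\label{lower}
\D(\pi)\ge\eps_\pi,
\end{equation}
because the integrand in \eqref{defAW} is at least $|x-x'|+|b(x)-x'|$ when $\rho=1$ and $\pi'$ is a martingale coupling. He proved \cite[Proposition 2.4]{Wi23} that some martingale coupling attains this bound under the barycentre dispersion assumption
\begin{equation}\label{BDA}
\forall k\in\R,\quad\int_{[k,+\infty)}(b(x)-x)\,\mu(dx)\ge0.
\end{equation}
Jourdain and Margheriti \cite[Proposition 2.5 and Corollary 2.6]{JoMa22} then gave a direct construction under the same assumption, in the spirit of their inverse transform martingale coupling \cite{JoMa20}. Three questions remained. The existence of a minimiser for a general coupling, for $\rho=1$ as well as for $\rho>1$, is raised in \cite{JoMa22}. A necessary condition for equality in \eqref{lower} is asked for in \cite{Wi23}, after Remark 2.7. Lastly, \cite[Theorem 2.8]{Wi23} shows that for each $\delta>0$ there is a constant $K$, uniform over uniformly integrable families of second marginals, such that $\D(\pi)\le K\eps_\pi+\delta$. It does not give a rate.

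Several related problems have been studied. Blanchet, Wiesel, Zhang and Zhang \cite{BlWiZhZh24} computed the adapted distance to the set of all martingale couplings, with no constraint on the marginals. Guo and Ob{\l}\'oj \cite[Theorem 2.5]{GuOb19} obtained rates of convergence for relaxed one dimensional MOT problems when $\partial^2_{yy}c$ is bounded and $\nu\in\mathcal P_2(\R)$. Jourdain and Pag\`es \cite{JoPag22} approximated martingale couplings in the case of marginals obtained by primal and dual quantization. Recently, Mattesini and Wiesel \cite{MaWi26} showed how to correct almost martingale couplings in $\R^d$ when the marginals admit a martingale coupling whose density with respect to $\mu\otimes\nu$ is bounded above and away from zero. Under a uniform version of this condition, a non-degeneracy condition and a bound on moments of order $p>1$, they obtain the H\"older exponent $(1-1/p)/2$ for the MOT problem with Lipschitz cost, and the exponent $1/2$ for bounded supports.

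We answer the three questions. In Section \ref{sec:existence} we prove our main result, Theorem \ref{main}: \emph{every} $\pi\in\Pi(\mu,\nu)$ has a martingale rearrangement, and
\[
\D(\pi)=\min_{M\in\PiM(\mu,\nu)}\int_\R\W_1(\pi_x,M_x)\,\mu(dx).
\]
In general the minimiser comes from a compactness argument. Proposition \ref{criterion} characterises equality in \eqref{lower} by an explicit convex order inequality, strictly weaker than \eqref{BDA}, and gives an explicit rearrangement in all cases of equality. In Section \ref{sec:counter} we show that existence for all couplings holds only for $\rho=1$ and in dimension one.

Section \ref{sec:stability} is quantitative. We show that the largest value of $\D(\pi)$ among the couplings with second marginal $\nu$ and $\eps_\pi\le\eps$ is of order $\inf_n(n\eps+e_n(\nu))$, where $e_n(\nu)$ is the $L^1$-quantization error of $\nu$ with $n$ points. For the one dimensional MOT problem with Lipschitz cost, this yields the optimal H\"older exponent $1/2$ under any moment of order $p>1$, with no density or irreducibility condition.

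Our proofs use potential functions, as in the Skorokhod embedding of Chacon and Walsh \cite{ChWa76}, and we end this introduction with the classical facts that we need. For $\eta\in\mathcal P_1(\R)$ and $k\in\R$, let
\[
P_\eta(k)=\int_\R(k-y)^+\,\eta(dy)\quad\text{and}\quad C_\eta(k)=\int_\R(y-k)^+\,\eta(dy)=P_\eta(k)+\bar\eta-k.
\]
In the notations $P_Z$ and $Z\le_{cx}\nu$, a random variable $Z$ stands for its law.
\begin{enumerate}[(1)]
\item The function $P_\eta$ is convex, its second derivative is $\eta$, and $P_\eta(k)\ge(k-\bar\eta)^+$. Moreover $|P_\eta-P_{\eta'}|\le\W_1(\eta,\eta')$.
\item If $\bar\eta=\bar\eta'$, then $P_{\eta'}-P_\eta$ is $1$-Lipschitz and tends to $0$ at $\pm\infty$. It is nonnegative iff $\eta\le_{cx}\eta'$. When the second moments are finite, its integral over $\R$ is half their difference.
\item The family $\{\eta:\eta\le_{cx}\nu\}$ is uniformly integrable.
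\item If $U$ is uniform on $(0,1)$ and $F_\eta^{-1}$ is the quantile function of $\eta$, then $(F_\eta^{-1}(U),F_{\eta'}^{-1}(U))$ is an optimal coupling for $\W_1(\eta,\eta')$.
\item The infimum in \eqref{defAW} is attained, see \cite[Lemma 5.1]{JoMa22}. Indeed, $\AW_\rho$ is the Wasserstein distance between the laws of $(x,\pi_x)$ and $(x',\pi'_{x'})$ on a Polish space, and this argument also applies in $\R^d$.
\end{enumerate}

\section{Martingale rearrangements without the barycentre dispersion assumption}\label{sec:existence}

\subsection{Correction of the barycentres and of the second marginal}

The constructions of \cite{Wi23,JoMa22} exchange mass between two conditional laws at a time, so that the second marginal never changes. We work in two stages instead. We first correct the barycentres and allow the second marginal to decrease in the convex order. We then restore it at no cost.

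Let $p\in\mathcal P_1(\R)$ and $x\in\R$. The function $P_p$ is continuous, increasing on $\{P_p>0\}$, and has limits $0$ and $+\infty$. A symmetric statement holds for $C_p$. We may therefore define
\[
\tau_{p,x}(y)=\begin{cases}
y\vee t,\ \text{where }P_p(t)=x-\bar p,&\text{if }x>\bar p;\\
y&\text{if }x=\bar p;\\
y\wedge t,\ \text{where }C_p(t)=\bar p-x,&\text{if }x<\bar p.
\end{cases}
\]
In the first case $t\le k\iff P_p(k)\ge x-\bar p$, and in the last one $t\ge k\iff C_p(k)\ge\bar p-x$. Hence $\tau_{p,x}(y)$ is measurable in $(p,x,y)$. Taking $k=x$ shows that it lies between $y$ and $x$. Let $p^x$ be the image of $p$ by $\tau_{p,x}$. Assertion (iii) below is a form of the classical optimality of stop-loss contracts \cite{Oh69}.

\begin{lemma}\label{truncation}
The measure $p^x$ has mean $x$, $\int|\tau_{p,x}(y)-y|\,p(dy)=|x-\bar p|$, and for all $k\in\R$,
\begin{equation}\label{Ptrunc}
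P_{p^x}(k)=\max\left\{P_p(k)-(x-\bar p)^+,\ (k-x)^+\right\}.
\end{equation}
Moreover,
\begin{enumerate}[(i)]
\item $P_{p^x}(k)-(k-x)^+\le P_p(k)-(k-\bar p)^+$;
\item $P_{p^x}(k)\le P_p(k)+(\bar p-x)^+$;
\item if $q\in\mathcal P_1(\R)$ has mean $x$ and $\W_1(p,q)=|x-\bar p|$, then $p^x\le_{cx}q$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first two claims follow from $y\vee t-y=(t-y)^+$ and $y-y\wedge t=(y-t)^+$. If $x>\bar p$, then $P_{p^x}(k)=(P_p(k)-P_p(t))^+$. This gives \eqref{Ptrunc}, since $P_p(k)-(x-\bar p)\ge k-x$. If $x<\bar p$, then $C_{p^x}(k)=(C_p(k)-(\bar p-x))^+$, that is $P_{p^x}(k)=P_p(k)\vee(k-x)$, which is again \eqref{Ptrunc}. The case $x=\bar p$ is clear.

In view of $P_p(k)\ge(k-\bar p)^+$, assertion (i) follows from $(k-\bar p)^+\le(k-x)^++(x-\bar p)^+$ and assertion (ii) from $(k-x)^+\le(k-\bar p)^++(\bar p-x)^+$. For (iii), let $(V,V')$ be optimal for $\W_1(p,q)$. Then
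\[
P_p(k)-P_q(k)\le\E[(V'-V)^+]=\tfrac12\left(|x-\bar p|+x-\bar p\right)=(x-\bar p)^+.
\]
Since also $P_q(k)\ge(k-x)^+$, we get $P_q\ge P_{p^x}$.
\end{proof}

The second stage is the following lemma. Note that it makes no assumption on the dependence between $V$ and $Z$.

\begin{lemma}\label{saturation}
Let $\nu\in\mathcal P_1(\R)$ and let $V,Z$ be random variables on $(\Omega,\F_0,\PP)$ such that $V\sim\nu$ and $Z\le_{cx}\nu$. Enlarge the space with a sequence $(\xi_n)_{n\ge1}$ of independent symmetric signs, independent of $\F_0$, and set
\begin{equation}\label{walk}
Z_0=Z,\qquad Z_{n+1}=Z_n+\xi_{n+1}\min\left\{|Z_n-V|,\ (P_\nu-P_{Z_n})(Z_n)\right\}.
\end{equation}
Then $Z_n$ converges almost surely and in $L^1$ to a random variable $V'$ such that
\[
V'\sim\nu,\qquad\E[V'|\F_0]=Z\qquad\text{and}\qquad\E|V'-V|=\E|Z-V|.
\]
\end{lemma}

Here $P_{Z_n}$ is a deterministic function, evaluated at the random point $Z_n$. We postpone the proof to Section \ref{sec:proofsat}.

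\subsection{Existence of a martingale rearrangement}

The second marginal of $\pi$ plays no role in the next statement, so we leave it arbitrary.

\begin{theorem}\label{main}
Let $\mu,\nu,\nu'\in\mathcal P_1(\R)$ with $\mu\le_{cx}\nu$, and let $\pi\in\Pi(\mu,\nu')$. Then there exists $M\in\PiM(\mu,\nu)$ such that
\[
\inf_{N\in\PiM(\mu,\nu)}\AW_1(\pi,N)=\AW_1(\pi,M)=\int_\R\W_1(\pi_x,M_x)\,\mu(dx).
\]
In particular, every $\pi\in\Pi(\mu,\nu)$ has a martingale rearrangement.
\end{theorem}
\begin{proof}
For $M\in\PiM(\mu,\nu)$, let $J(M)=\int\W_1(\pi_x,M_x)\,\mu(dx)$. Choosing the diagonal coupling in \eqref{defAW} gives $\AW_1(\pi,M)\le J(M)$. It is thus enough to show that $J$ has a minimiser, and that $\min J\le\AW_1(\pi,N)$ for all $N\in\PiM(\mu,\nu)$.

\textbf{Step 1.} Let $\mathcal T$ be the set of laws of triples $(X,Y,Y')$ such that $(X,Y)\sim\pi$ and the law $M$ of $(X,Y')$ belongs to $\PiM(\mu,\nu)$. Conditioning on $X$, we see that any such triple satisfies
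\begin{equation}\label{Jtriple}
J(M)\le\E|Y-Y'|.
\end{equation}
For a given $M$, equality holds for $Y=F_{\pi_X}^{-1}(U)$ and $Y'=F_{M_X}^{-1}(U)$, with $U$ uniform on $(0,1)$ and independent of $X$. The three marginals of the elements of $\mathcal T$ are fixed and integrable. Hence $\mathcal T$ is tight, and the conditions $\E[f(X)(Y'-X)]=0$, for $f$ continuous and bounded, are preserved under weak limits. So $\mathcal T$ is nonempty and weakly compact, and the lower semicontinuous functional $\E|Y-Y'|$ attains its minimum there. Therefore $J$ has a minimiser.

\textbf{Step 2.} Let $N\in\PiM(\mu,\nu)$ and $\chi\in\Pi(\mu,\mu)$. Take $(X,X')\sim\chi$ and an independent uniform variable $U$, and set
\[
Y=F_{\pi_X}^{-1}(U),\qquad V=F_{N_{X'}}^{-1}(U),\qquad Z=\tau_{N_{X'},X}(V).
\]
Then $(X,Y)\sim\pi$ and $V\sim\nu$. Given $(X,X')$, the law of $V$ is $N_{X'}$, whose mean is $X'$. By Lemma \ref{truncation}, we thus have $\E[Z|X,X']=X$, $\E|Z-V|=\E|X-X'|$ and, by assertion (i),
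\[
P_Z(k)\le P_\nu(k)+\E[(k-X)^+]-\E[(k-X')^+]=P_\nu(k),
\]
because $X$ and $X'$ have the same law. As $\E[Z]=\bar\mu=\bar\nu$, we get $Z\le_{cx}\nu$.

Lemma \ref{saturation}, applied with $\F_0=\sigma(X,X',U)$, provides $V'\sim\nu$ such that $\E[V'|X]=X$ and $\E|V'-V|=\E|X-X'|$. The law of $(X,Y,V')$ belongs to $\mathcal T$, so by \eqref{Jtriple},
\[
\min J\le\E|Y-V'|\le\E|X-X'|+\E|Y-V|=\int\left(|x-x'|+\W_1(\pi_x,N_{x'})\right)\chi(dx,dx').
\]
It remains to take the infimum over $\chi$.
\end{proof}

\begin{remark}
Jourdain and Margheriti \cite[Section 2.1]{JoMa22} also consider lifted couplings, in which the conditional laws are indexed by $u\in(0,1)$ and the first coordinate is $F_\mu^{-1}(u)$. The proof above gives the existence of a lifted martingale rearrangement of every lifted coupling. One conditions on the lifting variables instead of $X$ and $X'$, and discards the nonnegative term $|u-u'|$ of the lifted distance in Step 2.
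\end{remark}

The constraint on the second marginal can also be relaxed without changing the value of the problem.

\begin{corollary}\label{relaxed}
Let $\mu\le_{cx}\nu$ in $\mathcal P_1(\R)$ and $(X,Y)\sim\pi\in\Pi(\mu,\nu)$. Then
\[
\D(\pi)=\min\left\{\E|Z-Y|\ :\ \E[Z|X]=X\text{ and }Z\le_{cx}\nu\right\},
\]
where $Z$ may be defined on any extension of the probability space. If $Z$ is a minimiser and $Y'$ is the limit of \eqref{walk} with $V=Y$, then the law of $(X,Y')$ is a martingale rearrangement of $\pi$.
\end{corollary}
\begin{proof}
For any admissible $Z$, the law $M$ of $(X,Y')$ belongs to $\PiM(\mu,\nu)$ by Lemma \ref{saturation}, and by \eqref{Jtriple},
\[
\D(\pi)\le\AW_1(\pi,M)\le\E|Y'-Y|=\E|Z-Y|.
\]
By Theorem \ref{main}, the last coordinate of an optimal triple in Step 1 is admissible and has cost $\D(\pi)$.
\end{proof}

\subsection{The case of equality in the lower bound}

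For $(X,Y)\sim\pi\in\Pi(\mu,\nu)$, let
\begin{equation}\label{defYstar}
Y^*=\tau_{\pi_X,X}(Y),\quad\text{whose law is}\quad\nu^*=\int_\R(\pi_x)^x\,\mu(dx).
\end{equation}
By Lemma \ref{truncation}, $\E[Y^*|X]=X$ and $\E|Y^*-Y|=\eps_\pi$. When $\mu\le_{cx}\nu$, the function $b(x)-x$ has integral $0$, so its positive and negative parts both have integral $\eps_\pi/2$.

\begin{proposition}\label{criterion}
Let $\mu\le_{cx}\nu$ in $\mathcal P_1(\R)$ and $\pi\in\Pi(\mu,\nu)$. The following are equivalent:
\begin{enumerate}[(i)]
\item $\D(\pi)=\eps_\pi$;
\item $\nu^*\le_{cx}\nu$;
\item for all $k\in\R$, $\displaystyle\int_\R\left(P_{\pi_x}(k)\wedge(x-b(x))^++C_{\pi_x}(k)\wedge(b(x)-x)^+\right)\mu(dx)\ge\frac{\eps_\pi}2$.
\end{enumerate}
When they hold, the law of $(X,Y')$ is a martingale rearrangement of $\pi$, where $Y'$ is the limit of \eqref{walk} with $(V,Z)=(Y,Y^*)$.
\end{proposition}
\begin{proof}
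Assume (i) and let $M$ be given by Theorem \ref{main}. We have $\W_1(\pi_x,M_x)\ge|x-b(x)|$, and both sides have integral $\eps_\pi$, so they are equal $\mu(dx)$-almost everywhere. Lemma \ref{truncation} (iii) gives $(\pi_x)^x\le_{cx}M_x$, and (ii) follows by integration.

Under (ii), $Y^*$ is admissible in Corollary \ref{relaxed} and has cost $\eps_\pi$. With \eqref{lower}, this proves (i) and the last assertion.

Finally, by \eqref{Ptrunc} and its proof,
\[
P_{p^x}-P_p=(\bar p-x)^+-P_p\wedge(x-\bar p)^+-C_p\wedge(\bar p-x)^+.
\]
Integrating this identity with $p=\pi_x$ shows that (iii) means $P_{\nu^*}\le P_\nu$.
\end{proof}

\begin{corollary}\label{sufficient}
The conditions of Proposition \ref{criterion} hold as soon as $\mu\le_{cx}b(X)$. This is the case under the barycentre dispersion assumption \eqref{BDA}, and also whenever $\pi$ is concentrated on the graph of a measurable map.
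\end{corollary}
\begin{proof}
By Lemma \ref{truncation} (i), $P_{\nu^*}-P_\nu\le P_\mu-P_{b(X)}$, which gives the first claim. Under \eqref{BDA}, for all $k\in\R$,
\[
\E[(b(X)-k)^+]\ge\E[(b(X)-k)\1_{\{X\ge k\}}]\ge\E[(X-k)^+],
\]
so $\mu\le_{cx}b(X)$. If $Y$ is a function of $X$, then $b(X)=Y\sim\nu$.
\end{proof}

\begin{example}
Let $\mu=\frac12(\delta_{-1}+\delta_1)$ and $\nu=\frac12(\delta_{-2}+\delta_2)$. The coupling $\frac12(\delta_{(-1,2)}+\delta_{(1,-2)})$ violates \eqref{BDA} but satisfies $\mu\le_{cx}b(X)$. For the product coupling, $b(X)=0$ does not dominate $\mu$, and yet $\nu^*=\frac14\delta_{-2}+\frac12\delta_0+\frac14\delta_2\le_{cx}\nu$. The three conditions are thus distinct.
\end{example}

\subsection{A random walk dominated in the convex order}\label{sec:proofsat}

Like the walk on spheres of Muller \cite{Mu56}, the sequence \eqref{walk} makes symmetric jumps whose size is limited by the distance to an obstacle. Here the obstacle is $P_\nu$. The next lemma will be used again in Section \ref{sec:stability}.

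\begin{lemma}\label{walklemma}
Let $\nu\in\mathcal P_1(\R)$.
\begin{enumerate}[(i)]
\item Let $Z\le_{cx}\nu$, let $r$ be a random variable such that $0\le r\le(P_\nu-P_Z)(Z)$, and let $\xi$ be a symmetric sign independent of $(Z,r)$. Then $Z+r\xi\le_{cx}\nu$.
\item Let $(Z_n)_{n\in\N}$ be a martingale such that $Z_n\le_{cx}\nu$ and $|Z_{n+1}-Z_n|=s_n\wedge(P_\nu-P_{Z_n})(Z_n)$ for some nonnegative random variables $s_n$. Then $Z_n$ converges almost surely and in $L^1$ to some $Z_\infty\le_{cx}\nu$. Moreover $s_n\to0$ almost surely on $\{Z_\infty\in O\}$, where $O=\{k\in\R:P_{Z_\infty}(k)<P_\nu(k)\}$.
\item In the setting of (ii), let $V$ be integrable with mean $\bar\nu$ and equal to $Z_\infty$ almost surely on $\{Z_\infty\in O\}$. Then $P_V-P_{Z_\infty}\le\sup_\R(P_V-P_\nu)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The function $w=P_\nu-P_Z$ is nonnegative and $1$-Lipschitz, so that $r\le w(k)+|k-Z|$ for all $k\in\R$. Averaging over $\xi$, we get
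\[
P_{Z+r\xi}(k)-P_Z(k)=\tfrac12\E\left[(r-|k-Z|)^+\right]\le\tfrac12w(k).
\]

(ii) The martingale is uniformly integrable, hence converges, and $P_{Z_n}$ converges uniformly to $P_{Z_\infty}$. Therefore $Z_\infty\le_{cx}\nu$ and $(P_\nu-P_{Z_n})(Z_n)\to(P_\nu-P_{Z_\infty})(Z_\infty)$ almost surely. This limit is positive on $\{Z_\infty\in O\}$, whereas $|Z_{n+1}-Z_n|\to0$.

(iii) Let $v=P_V-P_{Z_\infty}$ and $\kappa=\sup_\R(P_V-P_\nu)$. Note that $\kappa\ge0$, since $P_V-P_\nu$ tends to $0$ at infinity. Outside $O$ we have $v=P_V-P_\nu\le\kappa$. For any Borel set $B\subset O$, $\PP(Z_\infty\in B)\le\PP(V\in B)$, so $v$ is convex on each connected component of the open set $O$. At a finite endpoint of a component we have $v\le\kappa$, and at an infinite one $v$ tends to $0$. Hence $v\le\kappa$ on $O$ as well.
\end{proof}

\begin{proof}[Proof of Lemma \ref{saturation}]
By induction and Lemma \ref{walklemma} (i), $Z_n\le_{cx}\nu$ for all $n$, and $(Z_n)$ is a martingale for the filtration $\F_0\vee\sigma(\xi_1,\dots,\xi_n)$. Assertion (ii) with $s_n=|Z_n-V|$ shows that it converges to some $V'\le_{cx}\nu$, with $\E[V'|\F_0]=Z$ and $V'=V$ on $\{V'\in O\}$. Since $V\sim\nu$, assertion (iii) gives $P_\nu\le P_{V'}$, so $V'\sim\nu$.

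As $|Z_{n+1}-Z_n|\le|Z_n-V|$, the walk never jumps over $V$, and it stays at $V$ once it is there. Thus $|V'-V|=\sgn(Z-V)(V'-V)$, with $\sgn0=0$. Conditioning on $\F_0$ gives $\E|V'-V|=\E|Z-V|$.
\end{proof}

\section{Couplings without an \texorpdfstring{$\AW_\rho$}{AW}-minimal martingale rearrangement}\label{sec:counter}

The two examples of this section are built on the doubling map. Let $a=1/6$, let $\lambda$ be the uniform law on $I=(-a,a)$, and let $T(x)=2x-a\sgn x$ for $x\in I$. The map $T$ preserves $\lambda$ and satisfies
\begin{equation}\label{twotoone}
T(x)=T(x-a)\quad\text{for all }x\in(0,a).
\end{equation}
It is a limit of bijections. Indeed, cut $I$ into $k$ intervals of equal length. The preimage by $T$ of any of them consists of two intervals of half its length, which we translate onto its left and right halves. Up to null sets, this defines a $\lambda$-preserving bijection $T_k$ of $I$ such that $|T_k-T|\le2a/k$.

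\subsection{The case \texorpdfstring{$\rho>1$}{rho>1}}

\begin{proposition}\label{counterrho}
There exist compactly supported probability measures $\mu\le_{cx}\nu$ on $\R$ and a coupling $\pi\in\Pi(\mu,\nu)$ which satisfies \eqref{BDA} and has no $\AW_\rho$-minimal martingale rearrangement for any $\rho>1$.
\end{proposition}
\begin{proof}
For $|m|\le1/3$ and $1/3\le\gamma\le2/3$, consider the probability measure with mean $m$
\[
q(m,\gamma)=\frac{\gamma-m}2\,\delta_{-1}+(1-\gamma)\,\delta_0+\frac{\gamma+m}2\,\delta_1.
\]
Probability measures $p,p'$ on $\{-1,0,1\}$ satisfy $\W_\rho^\rho(p,p')\ge\W_1(p,p')\ge|\bar p-\bar p'|$. For $m<m'$, one goes from $q(m,\gamma)$ to $q(m',\gamma)$ by moving the mass $(m'-m)/2\le1-\gamma$ from $0$ to $1$ and the same mass from $-1$ to $0$. Hence
\begin{equation}\label{Wq}
\W_\rho^\rho(q(m,\gamma),q(m',\gamma))=|m-m'|.
\end{equation}

Let $\mu=\frac12\lambda+\frac14(\delta_{-a}+\delta_a)$. We extend $T$ and $T_k$ by $T(\pm a)=T_k(\pm a)=\pm a$, and set
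\[
b(x)=T(x),\quad\gamma(x)=\tfrac12+a\sgn x\quad\text{for }x\in I,\qquad b(\pm a)=\pm2a,\quad\gamma(\pm a)=\tfrac12.
\]
Let $\pi_x=q(b(x),\gamma(x))$. Since $q$ is affine, the second marginal of $\pi$ is $\nu=q(0,1/2)$. For $k\in(-a,a]$, the atom at $a$ contributes $a/4$ to the integral in \eqref{BDA}, and $I$ contributes at least $-a/8$. For the other values of $k$ the integral vanishes. So \eqref{BDA} holds.

Let $M^k$ have first marginal $\mu$ and kernel $M^k_{T_k(x)}=q(T_k(x),\gamma(x))$. It is a martingale coupling with second marginal $\nu$, and in particular $\mu\le_{cx}\nu$. Coupling $x$ with $T_k(x)$ and using \eqref{Wq}, we get
\begin{equation}\label{limsupMk}
\limsup_{k\to+\infty}\AW_\rho^\rho(\pi,M^k)\le\int h\,d\mu,\quad\text{where}\quad h(x)=|x-T(x)|^\rho+|b(x)-T(x)|.
\end{equation}

Now let $M\in\PiM(\mu,\nu)$. For $x,x'\in[-a,a]$ we have $|b(x)-x'|=|b(x)-T(x)|+|T(x)-x'|$. Moreover $z\mapsto|x-z|^\rho$ is Lipschitz on $[-a,a]$ with constant $\kappa=\rho\,3^{1-\rho}<1$. Therefore
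\[
|x-x'|^\rho+\W_\rho^\rho(\pi_x,M_{x'})\ge h(x)+(1-\kappa)|T(x)-x'|+\left(\W_\rho^\rho(\pi_x,M_{x'})-|b(x)-x'|\right),
\]
and the last two terms are nonnegative. Suppose that $M$ is a minimiser and that $\chi$ is optimal for $\AW_\rho(\pi,M)$. By \eqref{limsupMk}, these two terms vanish $\chi$-almost everywhere. Since $b=T$ on $I$, this means that $M_{T(x)}=\pi_x$ for $\lambda$-almost all $x$. By \eqref{twotoone}, we deduce that $\pi_x=\pi_{x-a}$ for almost all $x\in(0,a)$. This is absurd, because $\gamma(x)\ne\gamma(x-a)$.
\end{proof}

\subsection{The case of dimension \texorpdfstring{$d\ge2$}{at least 2}}

We extend the definitions of the introduction to $\R^d$ with the Euclidean norm.

\begin{proposition}\label{counterd}
Let $d\ge1$ and $\rho\ge1$ with $(d,\rho)\neq(1,1)$. Then some coupling between two compactly supported probability measures on $\R^d$ in the convex order has no $\AW_\rho$-minimal martingale rearrangement.
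\end{proposition}
\begin{proof}
An example in $\R^d$ can be embedded in any higher dimension. By Proposition \ref{counterrho}, it is therefore enough to treat $d=2$ and $\rho=1$.

Let $e=(1,2)$. For $s\in I$ and $|\gamma|\le1/2$, let $q(s,\gamma)$ give the weight $\frac14(1+s\,e\cdot y+\gamma y_1y_2)$ to each $y\in\{-1,1\}^2$. It is a probability measure with mean $se$. Let $\mu$ be the image of $\lambda$ by $s\mapsto se$, and set
\[
\pi_{se}=q\left(T(s),\tfrac12\sgn s\right)\quad\text{and}\quad M^k_{T_k(s)e}=q\left(T_k(s),\tfrac12\sgn s\right).
\]
Then $\pi\in\Pi(\mu,\nu)$ and $M^k\in\PiM(\mu,\nu)$ with $\nu=q(0,0)$. Coupling $se$ with $T_k(s)e$ gives
\[
\limsup_{k\to+\infty}\AW_1(\pi,M^k)\le|e|\int|s-T(s)|\,\lambda(ds).
\]
On the other hand, any $M\in\PiM(\mu,\nu)$ satisfies
\[
|se-s'e|+\W_1(\pi_{se},M_{s'e})\ge|e|\left(|s-s'|+|T(s)-s'|\right)\ge|e|\,|s-T(s)|.
\]
If $M$ is a minimiser and $\chi$ is optimal for $\AW_1(\pi,M)$, we thus have $\W_1(\pi_{se},M_{s'e})=|T(s)-s'|\,|e|$, $\chi$-almost everywhere. An optimal coupling $(Y,Y')$ of these two laws then satisfies $\E|Y-Y'|=|\E[Y-Y']|$ and $\E[Y-Y']\in\R e$, so $Y-Y'\in\R e$ almost surely. The only point of $\{-2,0,2\}^2$ on the line $\R e$ is the origin. Hence $M_{s'e}=\pi_{se}$ and $s'=T(s)$, which contradicts \eqref{twotoone} as in the previous proof.
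\end{proof}

\section{Stability of the martingale constraint}\label{sec:stability}

For $\nu\in\mathcal P_1(\R)$, $n\ge1$ and $\eps\ge0$, let
\[
e_n(\nu)=\inf_{t_1,\dots,t_n\in\R}\int_\R\min_{1\le i\le n}|y-t_i|\,\nu(dy)\quad\text{and}\quad\omega_\nu(\eps)=\inf_{n\ge1}\left(n\eps+e_n(\nu)\right).
\]
The quantization error $e_n(\nu)$ tends to $0$ as $n\to+\infty$, uniformly over uniformly integrable families. By the extended Pierce lemma \cite[Lemma 1]{LuPa08}, for each $p>1$ there is a constant $c_p$ such that $e_n(\nu)\le K_p(\nu)/n$ for all $n\ge1$, where $K_p(\nu)=c_p(\int|y|^p\,\nu(dy))^{1/p}$. Taking $n$ of order $\sqrt{K_p(\nu)/\eps}$, we get
\begin{equation}\label{pierce}
\omega_\nu(\eps)\le\eps+2\sqrt{K_p(\nu)\,\eps}.
\end{equation}

\subsection{An upper bound for the distance to the martingale couplings}

\begin{proposition}\label{upper}
Let $\mu\le_{cx}\nu$ in $\mathcal P_1(\R)$ and $\pi\in\Pi(\mu,\nu)$. Then for all $n\ge1$,
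\begin{equation}\label{upperbound}
\D(\pi)\le(2n+1)\,\eps_\pi+2e_n(\nu),
\end{equation}
so that $\D(\pi)\le3\omega_\nu(\eps_\pi)$. If $\nu$ is supported in an interval of length $\ell$, then also $\D(\pi)\le\eps_\pi+\sqrt{\ell\,\eps_\pi}$.
\end{proposition}

Inequality \eqref{upperbound} implies \cite[Theorem 2.8]{Wi23}, with explicit constants. In \cite[Example 2.10]{Wi23} one has $\ell=n-1$, $\eps_\pi=1/n$ and $\D(\pi)=(n-1)/n$, so the constant $1$ in front of $\sqrt{\ell\,\eps_\pi}$ cannot be lowered.

The variable $Y^*$ of \eqref{defYstar} may fail to be dominated by $\nu$. We therefore run a martingale from $X$ towards $Y^*$ and stop it where its potential reaches $P_\nu$, an idea which goes back to Root's embedding \cite{Ro69}. This is the content of the following lemma, proved after the proposition.

\begin{lemma}\label{stopping}
Let $X,V$ be integrable random variables such that $\E[V|X]=X$ and $X\le_{cx}\nu$. On an extension of the probability space, there is a $\sigma$-field $\mathcal G\supset\sigma(X)$ such that $Z=\E[V|\mathcal G]$ satisfies
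\[
Z\le_{cx}\nu\qquad\text{and}\qquad0\le P_V-P_Z\le\sup_\R(P_V-P_\nu).
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{upper}]
Let $(X,Y)\sim\pi$ and write $\eps=\eps_\pi$. By Lemma \ref{truncation} (ii), $P_{Y^*}-P_\nu\le\eps/2$. Lemma \ref{stopping} with $V=Y^*$ gives $Z=\E[Y^*|\mathcal G]\le_{cx}\nu$ such that $v=P_{Y^*}-P_Z$ takes its values in $[0,\eps/2]$. Since $\E[Z|X]=X$, Corollary \ref{relaxed} yields
\begin{equation}\label{DZ}
\D(\pi)\le\E|Z-Y|\le\eps+\E|Y^*-Z|.
\end{equation}

If $\nu$ is supported in an interval of length $\ell$, then $X$, $Y^*$ and $Z$ take their values in this interval, and $v$ vanishes outside it. Hence $\E[(Y^*-Z)^2]=2\int_\R v\le\ell\eps$, which proves the last assertion.

In the general case, let $t_1<\dots<t_n$ and $g(y)=\min_i|y-t_i|$. Set $m_i=(t_i+t_{i+1})/2$ for $1\le i<n$, $m_0=-\infty$ and $m_n=+\infty$. For all $y\in\R$,
\begin{equation}\label{cell}
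|y-t_i|\le g(y)+2(y-m_i)^++2(m_{i-1}-y)^+.
\end{equation}
Indeed, equality holds on $[m_{i-1},m_i]$, and $|y-t_i|-g(y)$ is $2$-Lipschitz. Since $\E[Y^*|Z]=Z$, we also have for all $k\in\R$
\begin{equation}\label{crossing}
v(k)=\E\left[(Y^*-k)^+\1_{\{Z\le k\}}\right]+\E\left[(k-Y^*)^+\1_{\{Z>k\}}\right].
\end{equation}
Let $S=t_i$ on $\{m_{i-1}<Z\le m_i\}$. By \eqref{cell}, \eqref{crossing} and the fact that $g$ is $1$-Lipschitz,
\[
\E|Y^*-S|\le\E[g(Y^*)]+2\sum_{i=1}^{n-1}v(m_i)\le\E[g(Y)]+n\eps.
\]
As $S$ is $\mathcal G$-measurable, $\E|Z-S|\le\E|Y^*-S|$, so that $\E|Y^*-Z|\le2\E[g(Y)]+2n\eps$. We insert this bound in \eqref{DZ} and take the infimum over $t_1,\dots,t_n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{stopping}]
Let $(U_n)_{n\ge1}$ be independent uniform variables on $(0,1)$, independent of the original space. We define inductively signs $\xi_n$, the $\sigma$-fields $\F_n=\sigma(X,\xi_1,\dots,\xi_n)$ and $Z_n=\E[V|\F_n]$. We start from $Z_0=X\le_{cx}\nu$. Assuming that $Z_n\le_{cx}\nu$, set
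\[
s_n=\E[(V-Z_n)^+|\F_n],\qquad r_n=s_n\wedge(P_\nu-P_{Z_n})(Z_n),\qquad H_n=\frac{r_n}{s_n}\left(\1_{\{V>Z_n\}}-\PP(V>Z_n|\F_n)\right),
\]
with $0/0=0$. We have $|H_n|\le1$. Let $\xi_{n+1}=1$ if $U_{n+1}\le(1+H_n)/2$, and $\xi_{n+1}=-1$ otherwise.

Then $\E[\xi_{n+1}|\F_n\vee\sigma(V)]=H_n$ and $\E[H_n|\F_n]=0$. Thus $\xi_{n+1}$ is a symmetric sign independent of $\F_n$, and
\[
Z_{n+1}=Z_n+\xi_{n+1}\E[V\xi_{n+1}|\F_n]=Z_n+\xi_{n+1}\E[(V-Z_n)H_n|\F_n]=Z_n+\xi_{n+1}r_n.
\]
By Lemma \ref{walklemma} (i), $Z_{n+1}\le_{cx}\nu$, and the induction goes on.

Let $\mathcal G=\bigvee_n\F_n$. Then $Z_n\to Z=\E[V|\mathcal G]$ and $s_n\to\E[(V-Z)^+|\mathcal G]$ in $L^1$. By Lemma \ref{walklemma} (ii), $Z\le_{cx}\nu$ and the limit of $s_n$ vanishes on the event $\{Z\in O\}\in\mathcal G$. So $V\le Z$ on this event, and therefore $V=Z$ there, because $\E[V-Z|\mathcal G]=0$. Lemma \ref{walklemma} (iii) gives the upper bound on $P_V-P_Z$, and Jensen's inequality gives the lower bound.
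\end{proof}

\subsection{Optimality for every second marginal}

\begin{proposition}\label{sharp}
Let $\nu\in\mathcal P_1(\R)$ and $0<\eps\le\int|y-\bar\nu|\,\nu(dy)$. Then
\[
\frac1{12}\,\omega_\nu(\eps)\le\sup\left\{\D(\pi)\ :\ \mu\le_{cx}\nu,\ \pi\in\Pi(\mu,\nu),\ \eps_\pi\le\eps\right\}\le3\,\omega_\nu(\eps).
\]
\end{proposition}

In particular, the ratio $\D(\pi)/\eps_\pi$ is bounded over the couplings with second marginal $\nu$ iff $\nu$ has finite support. The proof adapts to an arbitrary $\nu$ the reflected random walk of \cite[Example 2.10]{Wi23}.

\begin{proof}
The upper bound is Proposition \ref{upper}. Denote the supremum by $\Sigma$. To bound it from below we take $\mu=\nu$. The only martingale coupling is then the identity, so by Theorem \ref{main}, $\D(\pi)=\E|X-Y|$ for $(X,Y)\sim\pi$. A suitable mixture of the identity and of $\nu\otimes\nu$ has $\eps_\pi=\eps$, hence $\Sigma\ge\eps$ by \eqref{lower}.

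\textbf{Step 1.} Let $Q=F_\nu^{-1}$. For $0\le u<u'\le1$, let $\Delta(u,u')=\int_u^{u'}|Q-m|$, where $m$ is the average of $Q$ on $(u,u')$. This quantity is continuous in $u'$ and at most $2\int_u^{u'}|Q|$. Let $u_0=0$ and, as long as $\Delta(u_{i-1},1)>\eps$, choose $u_i\in(u_{i-1},1)$ such that $\Delta(u_{i-1},u_i)=\eps$. Since $Q$ is integrable, this stops after a finite number $L\ge0$ of steps, and $\Delta(u_L,1)\le\eps$. Using the averages of $Q$ on the $L+1$ resulting intervals as quantization points, we get $e_{L+1}(\nu)\le(L+1)\eps$. Hence
\[
\omega_\nu(\eps)\le2(L+1)\eps.
\]
If $L\le5$, we conclude with $\Sigma\ge\eps$. Otherwise $(L-1)/4\ge(L+1)/6$, and it is enough to show that $\Sigma\ge(L-1)\eps/4$.

\textbf{Step 2.} For $1\le i\le L$, let $I_i=(u_{i-1},u_i)$, let $w_i$ be its length and $m_i$ the average of $Q$ on it. For $i<L$ we have $Q\le m_{i+1}$ on $I_i$, so
\[
w_i(m_{i+1}-m_i)\ge\int_{I_i}(Q-m_i)^+=\frac\eps2,
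\]
and in the same way $w_{i+1}(m_{i+1}-m_i)\ge\eps/2$. Set
\[
\kappa_i=\frac{\eps}{4(m_{i+1}-m_i)}\quad\text{for }1\le i<L,\qquad\kappa_0=\kappa_L=0,\qquad\alpha_i=\frac{\kappa_{i-1}+\kappa_i}{w_i}\in[0,1].
\]
Define $\beta=1$ on $I_1$, $\beta=0$ on $I_L$, and $\beta=\frac{Q-m_{i-1}}{m_{i+1}-m_{i-1}}\in[0,1]$ on $I_i$ for $1<i<L$. A direct computation gives $\alpha_i\int_{I_i}\beta=\kappa_i$ and $\alpha_i\int_{I_i}(1-\beta)=\kappa_{i-1}$.

Let $U$ be uniform on $(0,1)$. Given $U\in I_i$, draw $U'$ uniformly in $I_{i+1}$ with probability $\alpha_i\beta(U)$, and uniformly in $I_{i-1}$ with probability $\alpha_i(1-\beta(U))$. In all other cases let $U'=U$. The transitions from $I_i$ to $I_{i+1}$ and from $I_{i+1}$ to $I_i$ both have probability $\kappa_i$. On $I_i$, the density of $U'$ is thus $1-\alpha_i+(\kappa_{i-1}+\kappa_i)/w_i=1$. So $U'$ is uniform, and the law $\pi$ of $(X,Y)=(Q(U),Q(U'))$ belongs to $\Pi(\nu,\nu)$.

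By the choice of $\beta$, $\E[Y-X|U]$ vanishes unless $U\in I_1\cup I_L$. On $I_1$ it equals $\alpha_1(m_2-Q(U))\ge0$, with integral $\eps/4$, and the situation on $I_L$ is symmetric. Therefore $\eps_\pi\le\E|\E[Y-X|U]|=\eps/2$. Finally, on a transition between $I_i$ and $I_{i+1}$, the point $Q(u_i)$ lies between $X$ and $Y$. Hence
\[
\E|X-Y|\ge\sum_{i=1}^{L-1}\kappa_i\big((m_{i+1}-Q(u_i))+(Q(u_i)-m_i)\big)=\frac{(L-1)\eps}4.\qedhere
\]
\end{proof}

\subsection{H\"older continuity of the Martingale Optimal Transport problem}

We endow $\R^2$ with the distance $|x-x'|+|y-y'|$, so that $\W_1\le\AW_1$ for couplings.

\begin{corollary}\label{holder}
Let $\mu\le_{cx}\nu$ and $\mu'\le_{cx}\nu'$ in $\mathcal P_1(\R)$, and let $\delta=\W_1(\mu,\mu')+\W_1(\nu,\nu')$. The Hausdorff distance for $\W_1$ between $\PiM(\mu,\nu)$ and $\PiM(\mu',\nu')$ is at most $6\,\omega_\nu(\delta)$. Consequently, if the cost $c$ is $1$-Lipschitz and $\nu\in\mathcal P_p(\R)$ for some $p>1$, then
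\[
|\MOT(\mu,\nu)-\MOT(\mu',\nu')|\le6\,\omega_\nu(\delta)\le6\delta+12\sqrt{K_p(\nu)\,\delta}.
\]
\end{corollary}
\begin{proof}
We first move a martingale coupling onto the new marginals, as in \cite{GuOb19,Wi23}. Let $(X,Y)\sim M\in\PiM(\mu,\nu)$. Choose $X'\sim\mu'$ and $Y'\sim\nu'$ such that $\E|X-X'|+\E|Y-Y'|=\delta$ and $X'$ is conditionally independent of $Y$ given $X$. Then $\E[Y-X|X']=0$, so the law $\pi$ of $(X',Y')$ satisfies $\eps_\pi\le\delta$ and $\W_1(M,\pi)\le\delta$.

Let $M'$ be a martingale rearrangement of $\pi$. By \eqref{upperbound} and the inequality $e_n(\nu')\le e_n(\nu)+\delta$, we have for all $n\ge1$
\[
\W_1(M,M')\le\delta+(2n+1)\delta+2e_n(\nu')\le(2n+4)\delta+2e_n(\nu)\le6\left(n\delta+e_n(\nu)\right).
\]
When the roles of the two pairs are exchanged, $e_n(\nu)$ appears directly and the same bound holds. The last assertion follows from \eqref{pierce}.
\end{proof}

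\begin{example}
The exponent $1/2$ is optimal. Let $\mu=\nu=\mu'$ be the uniform law on $[0,1]$ and $0<h\le1/2$. Let $\nu'$ be the law of $X+h\xi$, where $X\sim\mu$ and $\xi$ is an independent symmetric sign. The cumulative distribution functions of $\nu'$ and $\nu$ differ by $\frac12(h-|y|)^+-\frac12(h-|y-1|)^+$, so $\delta=h^2$. For $c(x,y)=-|y-x|$ we have $\MOT(\mu,\nu)=0$, whereas $\MOT(\mu',\nu')\le-h=-\sqrt\delta$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BaPa22} J.~Backhoff-Veraguas and G.~Pammer. Stability of martingale optimal transport and weak optimal transport. \emph{Ann. Appl. Probab.}, 32:721--752, 2022.

\bibitem{BeHePe13} M.~Beiglb\"ock, P.~Henry-Labord\`ere and F.~Penkner. Model-independent bounds for option prices: a mass transport approach. \emph{Finance Stoch.}, 17:477--501, 2013.

\bibitem{BeJoMaPa22} M.~Beiglb\"ock, B.~Jourdain, W.~Margheriti and G.~Pammer. Approximation of martingale couplings on the line in the adapted weak topology. \emph{Probab. Theory Related Fields}, 183:359--413, 2022.

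\bibitem{BlWiZhZh24} J.~Blanchet, J.~Wiesel, E.~Zhang and Z.~Zhang. Empirical martingale projections via the adapted Wasserstein distance. arXiv:2401.12197, 2024.

\bibitem{BrJu22} M.~Br\"uckerhoff and N.~Juillet. Instability of martingale optimal transport in dimension $d\ge2$. \emph{Electron. Commun. Probab.}, 27, 2022.

\bibitem{ChWa76} R.~V. Chacon and J.~B. Walsh. One-dimensional potential embedding. In \emph{S\'eminaire de Probabilit\'es X}, Lecture Notes in Math. 511, pages 19--23. Springer, 1976.

\bibitem{GaHeTo14} A.~Galichon, P.~Henry-Labord\`ere and N.~Touzi. A stochastic control approach to no-arbitrage bounds given marginals, with an application to lookback options. \emph{Ann. Appl. Probab.}, 24:312--336, 2014.

\bibitem{GuOb19} G.~Guo and J.~Ob{\l}\'oj. Computational methods for martingale optimal transport problems. \emph{Ann. Appl. Probab.}, 29:3311--3347, 2019.

\bibitem{JoMa20} B.~Jourdain and W.~Margheriti. A new family of one dimensional martingale couplings. \emph{Electron. J. Probab.}, 25, article 136, 2020.

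\bibitem{JoMa22} B.~Jourdain and W.~Margheriti. One dimensional martingale rearrangement couplings. \emph{ESAIM Probab. Stat.}, 26:495--527, 2022. Statement numbers refer to the preprint of January 2021, arXiv:2101.12651.

\bibitem{JoPag22} B.~Jourdain and G.~Pag\`es. Quantization and martingale couplings. arXiv:2012.10370, 2020.

\bibitem{JoPam23} B.~Jourdain and G.~Pammer. An extension of martingale transport and stability in robust finance. arXiv:2304.09551, 2023.

\bibitem{LuPa08} H.~Luschgy and G.~Pag\`es. Functional quantization rate and mean regularity of processes with an application to L\'evy processes. \emph{Ann. Appl. Probab.}, 18:427--469, 2008.

\bibitem{MaWi26} F.~Mattesini and J.~Wiesel. On the continuity of martingale optimal transport in higher dimensions. arXiv:2611.16429, 2026.

\bibitem{Mu56} M.~E. Muller. Some continuous Monte Carlo methods for the Dirichlet problem. \emph{Ann. Math. Statist.}, 27:569--589, 1956.

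\bibitem{Oh69} J.~Ohlin. On a class of measures of dispersion with application to optimal reinsurance. \emph{ASTIN Bull.}, 5:249--266, 1969.

\bibitem{Ro69} D.~H. Root. The existence of certain stopping times on Brownian motion. \emph{Ann. Math. Statist.}, 40:715--718, 1969.

\bibitem{St65} V.~Strassen. The existence of probability measures with given marginals. \emph{Ann. Math. Statist.}, 36:423--439, 1965.

\bibitem{Wi23} J.~Wiesel. Continuity of the martingale optimal transport problem on the real line. \emph{Ann. Appl. Probab.}, 33:4645--4692, 2023. Statement numbers refer to arXiv:1905.04574.

\end{thebibliography}

\end{document}
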